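# A short proof, and a correction, of the classification of seven-dimensional quantum lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotfredsen and Zegers gave a number-theoretic classification of the seven-dimensional quantum lens spaces in which at most one weight is not coprime to the order of the group. We give a short proof that uses no classification theory of C\*-algebras. Their criterion is correct for the matrix equivalence they compute with, which corresponds to isomorphisms preserving the labelling of the ideals. For arbitrary isomorphisms, as printed, it is sufficient but not necessary. Our argument gives the correct criterion for these too. We also give a short proof of their description of all quantum lens spaces as graph algebras.

## 1. Introduction

### The graphs

Fix $r\ge2$ and positive integer weights $m=(m_0,\dots,m_d)$. The quantum lens space $C(L_q^{2d+1}(r;m))$ is the fixed-point algebra of the quantum sphere $C(S_q^{2d+1})$ under $z_i\mapsto\theta^{m_i}z_i$, where $\theta$ is a primitive $r$-th root of unity.

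Let $\Lambda$ be the graph with vertices $(i,k)$, for $0\le i\le d$ and $k\in\mathbb Z_r$, and one edge $(i,k)\to(j,k+m_i)$ for each $j\ge i$. We call $i$ the *level* of $(i,k)$. The cycles in level $i$ are the cosets of $m_i\mathbb Z_r$. Each contains exactly one *base vertex* $(i,t)$ with $0\le t<\gcd(m_i,r)$. A path of positive length between base vertices is *admissible* if it has no base vertex in its interior.

Let $E_m$ be the graph whose vertices are the base vertices reachable from $o=(0,0)$ and whose edges are the admissible paths between them. Its vertices include every $(i,0)$, so it is the graph $\overline L_{2d+1}^{r;m}$ of [GZ]. Put $A_m=C^*(E_m)$. Then $A_m\cong C(L_q^{2d+1}(r;m))$, as we reprove in Section 5.

Unless stated otherwise, $d=3$. We fix $\ell\in\{0,1,2,3\}$ and $K\mid r$, and consider weights $m,m'$ with
$$\gcd(m_\ell,r)=\gcd(m'_\ell,r)=K,\qquad \gcd(m_i,r)=\gcd(m'_i,r)=1\quad(i\ne\ell).$$
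Primes mark objects belonging to $m'$. The graph $E_m$ has one vertex in each level, except that for $\ell\neq0$ level $\ell$ has $K$ vertices, indexed by $t\in\mathbb Z_K$.

Let $B$ be the adjacency matrix minus the identity. Write $v\preceq w$ if there is a path from $v$ to $w$. Call an integer matrix $U$ *unipotent* if its diagonal entries are $1$ and $U_{vw}=0$ unless $v\preceq w$. The matrices $B,B'$ are *$SL_{\mathcal P}$-equivalent* if $BV=UB'$ for some unipotent $U,V$.

Let $I_v$ be the ideal generated by the vertex projection $P_v$. An isomorphism is *labelled* if it maps $I_v$ onto $I'_v$ for every $v$.

### Previous results

Hong and Szymański [HS2] found the graph description for coprime weights. Brzeziński and Szymański [BS] extended it to general weights, and Gotfredsen and Zegers [GZ, Theorem 3.7] corrected the extension.

Eilers, Restorff, Ruiz and Sørensen classified the case $K=1$ [ERRS1, Theorem 7.8]. Jensen, Klausen and Rasmussen [JKR] studied coprime weights in higher dimensions.

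For general $K$, put $c=m_1m_2^{-1}\in\mathbb Z_r$ if $\ell\ne2$, and $c=m_2m_1^{-1}$ if $\ell=2$. Consider the congruence
$$(c-c')\,\frac{r(r-1)(r-2)}3\equiv0\pmod r.\tag{1}$$
The main theorem of Gotfredsen and Zegers [GZ, Theorem 5.3] states that $A_m\cong A_{m'}$ if and only if the following holds.

> **(GZ)** If $\ell=0$: either $3\mid K$ or (1) holds. If $\ell\ne0$: (1) holds, and $m_i\equiv m_i'\pmod K$ for $i=1,2$.

Theirs is the only proof I know of. It passes to $SL_{\mathcal P}$-equivalence through the classification theorems of [ERRS1, ERRS2]. It then counts one-, two- and three-step paths separately and evaluates the resulting multiple sums case by case.

### A correction

The "only if" part of that statement is false as printed. Take
$$r=K=3,\qquad m=(1,1,1,3),\qquad m'=(2,2,2,6).$$
The map $(i,k)\mapsto(i,2k)$ is an isomorphism $\Lambda\to\Lambda'$ preserving the set of base vertices. So $E_m\cong E_{m'}$, although $m_1\not\equiv m_1'\pmod 3$.

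In fact, multiplying all weights by a unit never changes the fixed-point algebra, as Eilers and Zegers observe for coprime weights [EZ, §1]. The oversight is in [GZ, Corollary 4.1], which fixes the numbering of the vertices. An isomorphism may permute the ideals of the $K$ vertices in level $\ell$.

### Results

Consider the condition
$$3\nmid r,\quad\text{or}\quad 3\mid K,\quad\text{or}\quad m_1m_2\equiv m_1'm_2'\pmod 3.\tag{T}$$

**Theorem 1.**

**(a)** *The following are equivalent: condition* (GZ); *$SL_{\mathcal P}$-equivalence of $B$ and $B'$; the existence of a labelled isomorphism $A_m\to A_{m'}$.*

**(b)** *$A_m\cong A_{m'}$ if and only if* (T) *holds and, in the case $\ell=3$, also $m_1m_2'\equiv m_1'm_2\pmod K$.*

Part (a) is the Gotfredsen–Zegers theorem, for all $r$, $K$ and $\ell$, with the labelling made explicit. Part (b) is new for $\ell\neq0$ and $K\ge3$. In the other cases it agrees with the printed statement.

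The proof is also new, and rests on two observations. First, the only difficult entries of $B$ are congruent to sums of quadratic polynomials, and only the leading coefficient matters. Second, when the criterion holds, repeating a single row or column addition turns one matrix into the other, and this addition has an explicit isomorphism.

No result of [GZ], [ERRS1] or [ERRS2] is used. Sections 3 and 4 replace the calculations of [GZ, §§6–7], and Section 2 replaces the appeal to classification theory.

## 2. Two lemmas on graph algebras

For a finite graph $E$ without sinks, $C^*(E)$ is universal for orthogonal projections $P_v$ and partial isometries $S_e$ satisfying the Cuntz–Krieger relations
$$S_e^*S_e=P_w\quad(e\colon v\to w),\qquad P_v=\sum_{e\text{ leaving }v}S_eS_e^*.$$
It is the closed span of the elements $S_\mu S_\nu^*$, for paths $\mu,\nu$ with the same endpoint. Any assignment of integer degrees to the edges defines a circle action. Giving every edge degree $1$ defines the gauge action. We use three standard facts.

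* **(F1)** A Cuntz–Krieger $E$-family with nonzero projections generates a copy of $C^*(E)$ if, for some circle action, its projections have degree $0$ and its partial isometries have degree $1$ [BPRS, Theorem 2.1].
* **(F2)** If every vertex has a loop, the lattice of gauge-invariant ideals is isomorphic to the lattice of hereditary (forward-closed) vertex sets $H$. The ideal for $H$ is generated by the $P_v$ with $v\in H$. It contains the algebra of the subgraph on $H$ as a full corner, and the quotient by it is the algebra of the subgraph on the complement of $H$ [BPRS, Theorem 4.1].
* **(F3)** $K_0(C^*(E))$ has generators $[P_v]$ and defining relations $\sum_wB_{vw}[P_w]=0$ [RS, Theorem 3.2].

Call $E$ *triangular* if each vertex has exactly one loop and removing the loops leaves no cycles. Every $E_m$ is triangular.

The next two lemmas are known in substance; see [BP, ERRS1, AER]. We prove them directly.

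**Lemma 2.** *Let $E$ be triangular, let $A=C^*(E)$, and let $f\colon v\to w$ be an edge with $v\neq w$. Put $Q_f=1-S_fS_f^*$.*

1. *Adding row $w$ of $B$ to row $v$ gives a graph whose algebra is isomorphic to $A$, with $P_x\mapsto P_x$ for all $x$.*
2. *Adding column $v$ of $B$ to column $w$ gives a graph $G$ with $C^*(G)\cong Q_fAQ_f$, with $P_x\mapsto Q_fP_x$ for all $x$.*
3. *If there is also an edge $g\colon o\to w$, where $o\neq v$ is a vertex whose column in $B$ is zero, then there is a labelled isomorphism $C^*(G)\cong A$.*

*Proof.* Give $f$ degree $0$ and all other edges degree $1$.

(1) The new graph arises by replacing $f$ with the paths $fe$, for $e$ leaving $w$. The elements $P_x$, $S_e$ $(e\ne f)$ and $S_fS_e$ form a Cuntz–Krieger family for it. They generate $A$, since $S_f=\sum_e(S_fS_e)S_e^*$. Apply (F1).

(2) The graph $G$ arises by replacing $f$ with the paths $ef$, for $e$ entering $v$. Write $Q=Q_f$. Then $QS_f=0$, $S_fQ=S_f$, and $QS_e=S_e$ for $e\ne f$. The elements $QP_x$, $S_eQ$ $(e\ne f)$ and $S_eS_f$ form a Cuntz–Krieger $G$-family in $QAQ$, because
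$$S_eS_e^*=(S_eQ)(S_eQ)^*+(S_eS_f)(S_eS_f)^*.$$
The projection $QP_x$ dominates the range projection of the loop at $x$. So it is nonzero, and it generates the ideal $I_x$ of $A$. By (F1), the family generates a copy of $C^*(G)$.

This copy contains every $QS_\mu Q$. Indeed, this element is $0$ if $\mu$ starts with $f$. Otherwise $\mu$ is a vertex or splits into blocks $e$ and $ef$, and $QS_\mu Q$ is the product of the corresponding generators. Finally,
$$QS_\mu S_\nu^*Q=(QS_\mu Q)(QS_\nu Q)^*+(QS_\mu S_fQ)(QS_\nu S_fQ)^*,$$
so the copy is all of $QAQ$.

(3) Applying (2) to $g$ gives $A\cong Q_gAQ_g$. The projections $S_fS_f^*$ and $S_gS_g^*$ are orthogonal and equivalent, hence unitarily conjugate. Therefore
$$C^*(G)\cong Q_fAQ_f\cong Q_gAQ_g\cong A.$$
The isomorphisms from (2) carry the ideal labelled $x$ to the intersection of $I_x$ with the corner. Unitary conjugation preserves ideals, so the composite is labelled. ∎

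**Lemma 3.** *Let $E,E'$ be triangular and let $\varphi\colon C^*(E)\to C^*(E')$ be an isomorphism. Then $\varphi(I_v)=I'_{\sigma v}$ for an order isomorphism $\sigma$ of the vertex sets. After identifying the vertices through $\sigma$, we have $BV=UB'$ for some unipotent $U,V$.*

*Proof.* Homotopic projections are equivalent, so an ideal generated by projections is gauge-invariant. The converse holds by (F2). Hence $\varphi$ induces an isomorphism of the lattices of hereditary sets. The sets $\{w:w\succeq v\}$ are exactly the nonempty hereditary sets that are not unions of smaller ones. This gives $\sigma$.

By (F2) and (F3), $K_0(I'_v)$ is presented by the generators $[P'_w]$ and the rows $w$ of $B'$, for $w\succeq v$. Write
$$[\varphi(P_v)]=\sum_{w\succeq v}V_{vw}[P'_w]\quad\text{in }K_0(I'_v).$$
The quotient $I_v/\sum_{w\succ v}I_w$ is Morita equivalent to $C(\mathbb T)$, and $[P_v]$ is the positive generator of its $K_0$-group. The same holds for $E'$, so $V_{vv}=1$.

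Apply $\varphi$ to the relation $\sum_wB_{vw}[P_w]=0$ in $K_0(I_v)$. This shows that row $v$ of $BV$ is an integer combination of the rows $w\succeq v$ of $B'$. Call the coefficients $U_{vw}$.

If $v$ is maximal, its row is zero and we may take $U_{vv}=1$. Otherwise let $w$ be an immediate successor of $v$. Then $B_{vw}=U_{vv}B'_{vw}$. By symmetry, the positive integers $B_{vw}$ and $B'_{vw}$ divide each other, so $U_{vv}=1$. ∎

## 3. The matrix

Order each cycle in level $h$ of $\Lambda$ along its edges, with the base vertex last. This defines a partial order $\le_h$ on $\mathbb Z_r$. For $i<j$, the admissible paths from $(i,t)$ to $(j,\tilde t)$ correspond bijectively to the chains
$$k_{i+1}\le_{i+1}k_{i+2}\le_{i+2}\dots\le_{j-1}k_j,\qquad k_{i+1}\in t+m_i\mathbb Z_r,\quad k_j\in\tilde t+m_j\mathbb Z_r.\tag2$$

To see this, let $k_h$ be the second coordinate of the first vertex of the path with level at least $h$. There is one way to leave level $i$ for each $k_{i+1}\in t+m_i\mathbb Z_r$. An intermediate level $h$ is either skipped, in which case $k_h=k_{h+1}$, or traversed without meeting a base vertex, in which case $k_h<_hk_{h+1}$. In level $j$ the path is forced. This encoding is a variant of one in [JKR, §2].

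Put $s=r/K$. Let $a$ and $b$ be integers inverse to $m_1$ and $m_2$ modulo $r$, whenever these inverses exist. Let $\langle k\rangle\in\{1,\dots,r\}$ represent $k\in\mathbb Z_r$. If $\ell\ne1$, then $\langle ak\rangle$ elements are $\le_1k$ and $\langle1-ak\rangle$ elements are $\ge_1k$. The same holds for $b$ and $\le_2$ if $\ell\ne2$.

For $t\in\mathbb Z_K$, summing an arithmetic progression gives
$$y(t):=\sum_{k\in t+K\mathbb Z_r}\langle k\rangle\equiv st+K\binom s2\pmod r.\tag3$$

Write $B_{ij}$ for the block of $B$ from level $i$ to level $j$. When it is indexed by $t\in\mathbb Z_K$, write $B_{ij}(t)$ for its entries. From (2) we read off every block except $B_{03}$:

| $\ell$ | $B_{01}$ | $B_{12}$ | $B_{23}$ | $B_{02}$ | $B_{13}$ |
|---|---|---|---|---|---|
| 0 | $s$ | $r$ | $r$ | $y(1)$ | $\binom{r+1}2$ |
| 1 | $s$ | $s$ | $r$ | $K\binom{s+1}2$ | $y(1-bt)$ |
| 2 | $r$ | $s$ | $s$ | $y(at)$ | $K\binom{s+1}2$ |
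| 3 | $r$ | $r$ | $s$ | $\binom{r+1}2$ | $y(bt)$ |

All entries in this table lie in $\frac s2\mathbb Z$. Constant chains in (2) show that each vertex has an edge to every vertex of higher level.

**Lemma 4.** *Let $x$ and $x'$ be entries of $B_{03}$ and $B'_{03}$.*

1. *If $2x\equiv2x'\pmod s$, then* (T) *holds.*
2. *If* (T) *holds and both entries lie in the column of the vertex $(3,0)$, then $x\equiv x'\pmod s$.*

*Proof.* The number $x$ counts chains $k_1\le_1k_2\le_2k_3$. Modulo $r$, each $k_2$ allows $1-bk_2$ choices of $k_3$ if $\ell\le1$, and $ak_2$ choices of $k_1$ if $\ell\ge2$.

Divide the chains into groups indexed by $0\le j<s$, as below. Group $j$ then has $F(j)$ members modulo $r$. In the middle rows, $t$ runs over $0,\dots,K-1$. In the last row, $\tau\in\{1,\dots,K\}$ is chosen so that $x$ lies in the column $t=\tau m_2$.

| $\ell$ | group $j$ | $F(j)$ | $\beta=\Delta^2F$ |
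|---|---|---|---|
| 0 | $k_1=-jKm_1$; $\ k_2=-im_1$, $0\le i\le jK$ | $jK+1+bm_1\binom{jK+1}2$ | $K^2bm_1$ |
| 1 | $k_2=t+(j+1)m_1$; $\ j+1$ choices of $k_1$ | $(j+1)\sum_t\big(1-bt-bm_1(j+1)\big)$ | $-2Kbm_1$ |
| 2 | $k_2=t-jm_2$; $\ j+1$ choices of $k_3$ | $(j+1)\sum_t(at-am_2j)$ | $-2Kam_2$ |
| 3 | $k_3=(\tau+jK)m_2$; $\ k_2=im_2$, $1\le i\le\tau+jK$ | $am_2\binom{\tau+jK+1}2$ | $K^2am_2$ |

In each case $F$ is an integer-valued quadratic polynomial with second difference $\beta$. Put $\alpha=F(1)-F(0)$. Newton's summation formula gives
$$x\equiv\sum_{j=0}^{s-1}F(j)=sF(0)+\alpha\binom s2+\beta\binom s3\pmod r.$$
Hence
$$x-x'\equiv(\alpha-\alpha')\binom s2+(\beta-\beta')\binom s3\pmod s.\tag4$$

In $\mathbb Z_s$, the element $\binom s2$ has order $\gcd(2,s)$ and $\binom s3$ has order $\gcd(3,s)$. If $3\mid s$, then $a\equiv m_1$ and $b\equiv m_2$ modulo $3$. So $\beta$ is congruent modulo $3$ to $K^2m_1m_2$ for $\ell=0,3$, and to $Km_1m_2$ for $\ell=1,2$. Since $r=Ks$, the last term of (4) therefore vanishes exactly when (T) holds, and otherwise has order $3$. Doubling (4) proves the first assertion.

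For the second, it remains to show that the first term on the right of (4) vanishes. This is clear if $s$ is odd. If $s$ is even, then so is $r$, and $m_1,m_2,a,b$ have the same parities as their primed versions. When $\ell=3$, we also have $\tau=\tau'=K$. Thus $F(j)\equiv F'(j)\pmod2$ for all $j$, and $\alpha-\alpha'$ is even. ∎

When $\ell=3$ we need one identity relating the $K$ entries of $B_{03}$. Put $W=B_{03}-\frac{r+1}2B_{13}$. By (2),
$$W(t)=\sum_{k\in t+K\mathbb Z_r}\ \sum_{h\le_2k}\Big(\langle ah\rangle-\frac{r+1}2\Big).$$
The summand has total $0$ over $h\in\mathbb Z_r$. So the inner sums at $k$ and $k-m_2$ differ by $\langle ak\rangle-\frac{r+1}2$ for every $k$, including the least element $k=m_2$. Hence
$$W(t)-W(t-m_2)=y(at)-\frac{s(r+1)}2\qquad(t\in\mathbb Z_K).\tag5$$

## 4. Proof of Theorem 1

For a unit $u\in\mathbb Z_K$, consider the condition
$$\ell=0,\quad\text{or}\quad m_i'\equiv um_i\pmod K\ \text{ for }i=1,2.\tag{$C_u$}$$

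Congruence (1) is automatic if $3\nmid r$. If $3\mid r$, it says that $c\equiv c'$ modulo $3$, that is, $m_1m_2\equiv m_1'm_2'\pmod 3$. When $\ell\ne0$ and $3\mid K$, this follows from $(C_1)$. So (GZ) is equivalent to (T) together with $(C_1)$.

If $\ell\le2$, then $(C_u)$ always holds for some $u$. If $\ell=3$, it holds for some $u$ exactly when $m_1m_2'\equiv m_1'm_2\pmod K$. So the criterion in (b) is equivalent to (T) together with some $(C_u)$.

### Sufficiency

Assume (T) and $(C_u)$. If $\ell\ne0$, rename the vertex $(\ell,ut)$ of $E_{m'}$ as $(\ell,t)$, and note that $a'u\equiv a$ and $b'u\equiv b$ modulo $K$. The first table shows that $B$ and $B'$ now agree outside the block $(0,3)$.

All entries of that block differ by the same integer. For $\ell\le2$ there is only one entry. For $\ell=3$, identity (5) shows that $W(t)-W'(ut)$, in the original names, is unchanged by $t\mapsto t-m_2$. It is therefore constant, and the blocks $(1,3)$ agree.

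By Lemma 4, the common difference is a multiple of $s$. We can increase every entry of the block $(0,3)$ by $s$, and change nothing else, as follows.

* If $\ell\le1$, add a column of level $1$ to the column of level $3$.
* If $\ell\ge2$, add a row of level $2$ to the row of $o$.

Repeating this step turns the smaller matrix into the larger. Lemma 2 gives $A_m\cong A_{m'}$. If $u=1$, nothing was renamed, so the isomorphism is labelled and $B,B'$ are $SL_{\mathcal P}$-equivalent.

### Necessity

Suppose that $BV=UB'$, with $U,V$ unipotent, after identifying the vertices through an order isomorphism $\sigma$. By Lemma 3, it suffices to deduce (T) and some $(C_u)$, with $u=1$ when $\sigma$ is the identity.

The map $\sigma$ preserves levels. All entries of $B$ and $B'$ outside the block $(0,3)$ lie in $\frac s2\mathbb Z$. Comparing that block in $BV=UB'$ therefore gives $2x\equiv2x'\pmod s$ for corresponding entries $x,x'$. Lemma 4 gives (T), which settles $\ell=0$.

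For $\ell\ne0$, regard $\sigma$ as a permutation of $\mathbb Z_K$. Reading off one block of $BV=UB'$ gives
$$\begin{aligned}
\ell=1,\ \text{block }(1,3):&& y(1-bt)+sV_{23}&=y(1-b'\sigma t)+rU_{12}(t),\\
\ell=2,\ \text{block }(0,2):&& y(at)+rV_{12}(t)&=y(a'\sigma t)+sU_{01},\\
\ell=3,\ \text{block }(1,3):&& y(bt)+rV_{23}(t)&=y(b'\sigma t)+sU_{12}.
\end{aligned}\tag6$$
By (3), the function $bt-b'\sigma t$ is constant modulo $K$ for $\ell=1,3$, and $at-a'\sigma t$ is constant modulo $K$ for $\ell=2$.

The latter conclusion also holds for $\ell=3$. In that case, constancy of $bt-b'\sigma t$ gives $\sigma(t-m_2)=\sigma t-m_2'$. The block $(0,3)$ reads
$$B_{03}(t)+rV_{13}(t)+\binom{r+1}2V_{23}(t)=B'_{03}(\sigma t)+U_{01}\,y(b'\sigma t)+sU_{02}.$$
Subtracting $\frac{r+1}2$ times the last equation of (6) gives
$$W(t)+rV_{13}(t)=W'(\sigma t)+U_{01}\,y(b'\sigma t)+\text{constant}.$$
Now subtract the same equation at $t-m_2$. By (5) and (3),
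$$y(at)\equiv y(a'\sigma t)+sU_{01}\pmod r,$$
so $at-a'\sigma t$ is constant modulo $K$, as claimed.

Put $u=\sigma(1)-\sigma(0)$. Modulo $K$ we have shown that $a\equiv a'u$ if $\ell\ne1$, and $b\equiv b'u$ if $\ell\neq2$. Thus $u$ is a unit, and $m_i'\equiv um_i$ for $i\in\{1,2\}\setminus\{\ell\}$. For $i=\ell$, both sides vanish modulo $K$. This proves $(C_u)$, and $u=1$ if $\sigma$ is the identity. ∎

### Two consequences

**The number of classes.** Let $\varepsilon=2$ if $3\mid r$ and $3\nmid K$, and let $\varepsilon=1$ otherwise. Units modulo a divisor of $r$ lift to units modulo $r$. So Theorem 1 gives the following counts, where $\phi$ is Euler's function.

| | $\ell=0$ | $\ell=1,2$ | $\ell=3$ |
|---|---|---|---|
| labelled classes (the numbers in [GZ]) | $\varepsilon$ | $\varepsilon\phi(K)$ | $\varepsilon\phi(K)^2$ |
| isomorphism classes | $\varepsilon$ | $\varepsilon$ | $\varepsilon\phi(K)$ |

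**Dimension five.** For $d=2$, the matrix consists of the blocks $B_{01},B_{12},B_{02}$ of the first table. If $\ell\le1$, it does not depend on the weights. If $\ell=2$, the map $t\mapsto am_1't$ identifies the two matrices, so the algebras are again always isomorphic.

For $\ell=2$, this isomorphism is labelled if $m_1\equiv m_1'\pmod K$. Conversely, a labelled isomorphism forces this congruence, by Lemma 3 and the middle equation of (6). This proves [GZ, Theorem 5.1] in its labelled form, and shows that it needs the same correction.

## 5. Quantum lens spaces are graph algebras

Lemma 2 also shortens the proof of the graph description. Here $d$ and the weights are arbitrary. As in [GZ], we start from the known identification
$$C(L_q^{2d+1}(r;m))\cong R\,C^*(\Lambda)\,R,\qquad R=\sum_{i=0}^dP_{(i,0)}.$$
It combines the graph description of the quantum sphere [HS1] with [C, Theorem 4.6]; see also [HS2, BS].

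**Theorem 5** ([GZ, Theorem 3.7]). *$C(L_q^{2d+1}(r;m))\cong A_m$.*

*Proof.* The first step is the admissible-path construction of [HS2, BS, GZ]. Let $P\ge R$ be the sum in $C^*(\Lambda)$ of the projections of the vertices of $E_m$. Every sufficiently long path in $\Lambda$ meets a base vertex. Iterating the Cuntz–Krieger relation therefore gives, for every vertex $x$,
$$P_x=\sum_\gamma S_\gamma S_\gamma^*,$$
where $\gamma$ runs over the paths of positive length from $x$ that stop on first arrival at a base vertex.

For $x$ in $E_m$, this shows that the admissible paths form a Cuntz–Krieger $E_m$-family. Inserting the identity between $S_\mu$ and $S_\nu^*$ shows that the family generates $PC^*(\Lambda)P$. Apply (F1), giving degree $1$ to edges ending at base vertices and degree $0$ to the others. We obtain $A_m\cong PC^*(\Lambda)P$, preserving vertex projections.

It remains to show that $RAR\cong A$ for $A=A_m$. Every vertex of $E_m$ is reachable from $o$. By adding rows to row $o$, using Lemma 2(1), we may assume that there is an edge $g\colon o\to w$ for each $w\ne o$.

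Column $o$ of $B$ is zero, so Lemma 2(2) gives an isomorphism $A\to Q_gAQ_g$ fixing $P_x$ for $x\ne o$. The self-adjoint unitary
$$S_g+S_g^*+1-S_gS_g^*-P_w$$
exchanges $S_gS_g^*$ with $P_w$. Conjugating by it gives an isomorphism
$$\theta_w\colon A\to(1-P_w)A(1-P_w)$$
that fixes $P_x$ for $x\ne o,w$. The composite of the $\theta_w$, over all vertices $w$ not of the form $(i,0)$, therefore maps $A$ isomorphically onto $RAR$. ∎

## References

[AER] S. E. Arklint, S. Eilers, E. Ruiz, *Geometric classification of isomorphism of unital graph C\*-algebras*, New York J. Math. 28 (2022), 927–957.

[BP] T. Bates, D. Pask, *Flow equivalence of graph algebras*, Ergodic Theory Dynam. Systems 24 (2004), 367–382.

[BPRS] T. Bates, D. Pask, I. Raeburn, W. Szymański, *The C\*-algebras of row-finite graphs*, New York J. Math. 6 (2000), 307–324.

[BS] T. Brzeziński, W. Szymański, *The C\*-algebras of quantum lens and weighted projective spaces*, J. Noncommut. Geom. 12 (2018), 195–215.

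[C] T. Crisp, *Corners of graph algebras*, J. Operator Theory 60 (2008), 253–271.

[ERRS1] S. Eilers, G. Restorff, E. Ruiz, A. P. W. Sørensen, *Geometric classification of graph C\*-algebras over finite graphs*, Canad. J. Math. 70 (2018), 294–353.

[ERRS2] S. Eilers, G. Restorff, E. Ruiz, A. P. W. Sørensen, *The complete classification of unital graph C\*-algebras: geometric and strong*, Duke Math. J. 170 (2021), 2421–2517.

[EZ] S. Eilers, S. E. Zegers, *Equivariant isomorphism of quantum lens spaces of low dimension*, arXiv:2408.17386.

[GZ] T. Gotfredsen, S. E. Zegers, *On the classification and description of quantum lens spaces as graph algebras*, arXiv:2202.00400. Statements and numbering refer to the arXiv version.

[HS1] J. H. Hong, W. Szymański, *Quantum spheres and projective spaces as graph algebras*, Comm. Math. Phys. 232 (2002), 157–188.

[HS2] J. H. Hong, W. Szymański, *Quantum lens spaces and graph algebras*, Pacific J. Math. 211 (2003), 249–263.

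[JKR] P. L. Jensen, F. R. Klausen, P. M. R. Rasmussen, *Combinatorial classification of quantum lens spaces*, Pacific J. Math. 297 (2018), 339–365.

[RS] I. Raeburn, W. Szymański, *Cuntz–Krieger algebras of infinite graphs and matrices*, Trans. Amer. Math. Soc. 356 (2004), 39–59.
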